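# Exchange interaction, capacitive coupling and gate crosstalk of two singlet-triplet qubits: an asymptotically exact solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study four electrons in a row of four parabolic quantum dots, which host two singlet-triplet qubits, keeping every orbital and the full Coulomb interaction. We determine the spin Hamiltonian, with proofs, in the limit of well-separated dots at any fixed interaction strength. In oscillator units, two level dots a distance $2d$ apart have exchange $J\simeq(8/\pi)d^2e^{-2d^2}\ln d$, and a detuning $\varepsilon$ replaces the logarithm by a multiple of $d^{2|\varepsilon|}$. The Hund-Mulliken approximation is therefore too small by an unbounded factor. The capacitive coupling is the product of the two qubit splittings and an explicit form factor, and it survives at zero detuning. It can be read off the spectrum even when the qubit states are strongly mixed. The crossover between exchange and capacitive coupling tends to $R/a=1+\sqrt2$ for every interaction strength, where $2R$ is the distance between the qubits and $2a$ the dot spacing within each. We also bound the crosstalk caused by detuning a neighboring qubit, and find the response of each exchange interaction to an arbitrary smooth gate.

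## I. Introduction

Electron spins in quantum dots can be coupled and controlled electrically, which makes them attractive for large quantum processors [1–3]. A singlet-triplet (S-T) qubit uses two electrons in a double dot and is driven by their exchange interaction. Two such qubits can be entangled by exchange between their inner dots [4], or capacitively, because singlet and triplet have different charge distributions [5]. To design a device one needs to know which mechanism dominates, and how operating one qubit disturbs the other.

Analytic work on these questions rests on the Heitler-London and Hund-Mulliken approximations [6,7]. Yang and Wang [8] applied the latter to all four dots at once. They expressed the exchange interactions through Hubbard parameters, located the crossover between the two couplings at $R/a\approx2.6$ for one set of parameters, and found crosstalk that grows as the qubits approach. The capacitive coupling has also been treated by multipole expansion [9] and by numerical diagonalization in larger bases [10–12]. It is often assumed to be proportional to the product of the qubit splittings. Buterakos *et al.* [12] found numerically that this holds only approximately, away from charge transitions, and departures have been measured [13]. Path-integral simulations of one double dot show that the electrons can exchange either simultaneously or through a brief double occupation [14].

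A truncated basis need not become accurate when the dots are far apart, because exchange is set by the tails of the wave function. For the hydrogen molecule this was shown by Gor'kov and Pitaevskii and by Herring and Flicker [15]. We know of no corresponding solution for the four-dot problem.

In this work we solve the model of Ref. [8] asymptotically, with no orbital truncation and no expansion in the Coulomb strength. We obtain the three exchange interactions, the exponentially smaller capacitive coupling, and the crossover, including prefactors. The framework is the permutation expansion of Herring and Thouless [16]. The tools are the localization estimates of multiple-well theory [17,18] and the collective coordinate of an instanton [19]. The new step is to control two tunneling events whose relative time is fixed only by the Coulomb repulsion.

Section II defines the model. Section III treats the energy spectrum, the exchange interaction, and the entangling couplings and crosstalk. Section IV concludes, and the Appendices contain the proofs.

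## II. Model and Methods

We measure lengths in the Fock-Darwin radius $a_B$ and energies in $\hbar\omega_0$. The Hamiltonian in the plane is

$$
H=\sum_{i=1}^4\Big[-\tfrac12\nabla_i^2+V(\mathbf r_i)\Big]+\sum_{i<j}\frac{\lambda}{|\mathbf r_i-\mathbf r_j|},\qquad V=\min_k v_k,\quad v_k=\tfrac12|\mathbf r-\mathbf R_k|^2+\epsilon_k .
\tag{1}
$$

Here $\lambda>0$ and $\mathbf R_k=(X_k,0)$, with $X_k=-R-a,\,-R+a,\,R-a,\,R+a$. As in the orbitals used in Ref. [8], there is no orbital magnetic field. A uniform Zeeman term commutes with $H$ and is omitted.

Put $b=R-a$. Bond $k$ joins dots $k$ and $k+1$. Its half-length is $d_k$, with $d_1=d_3=a$ and $d_2=b$, and its detuning is $\varepsilon_k=\epsilon_k-\epsilon_{k+1}$. We write $\varepsilon_L=\varepsilon_1$, $\varepsilon_R=\varepsilon_3$ and $d_{\min}=\min(a,b)$.

Let $2+U$ be the exact ground energy of two electrons in one parabola with $\epsilon=0$, so that $U>0$ is the charging energy. We assume

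$$
|\epsilon_k|\le\bar\varepsilon/2,\qquad \bar\varepsilon<U,
$$

which keeps one electron in each dot. We take $a\to\infty$ with $\lambda$ and $\bar\varepsilon$ fixed and $b/a$ in a fixed compact subset of $(0,\infty)$. Estimates are uniform in the $\epsilon_k$ and in $b/a$ unless a detuning is said to be fixed. The positive constants $C,c,\kappa$ may change from line to line.

To label the spins, take the orbitals $\phi_k=\pi^{-1/2}e^{-|\mathbf r-\mathbf R_k|^2/2}$. Cut them off smoothly between radii $\ell/2$ and $\ell$, where

$$
\ell^2=\delta\ln a,\qquad\delta=1/100,
$$

and normalize them to get $\tilde\phi_k$. For a permutation $P$, put $\chi_P=\prod_i\tilde\phi_{P(i)}(\mathbf r_i)$. The identity permutation is $e$, and $E_0=\sum_k(1+\epsilon_k)$.

Appendix A shows that, before statistics is imposed, $H$ has exactly 24 eigenvalues below $E_0+\gamma$ for some fixed $\gamma>0$. Let $\Pi$ be their exact spectral projector. Löwdin orthonormalization of the vectors $\Pi\chi_P$ gives states $\Psi_P$, and we set $h_P=\langle\Psi_P|H|\Psi_e\rangle$. After antisymmetrization with spin, the 16 lowest physical states are described exactly by

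$$
H_{\rm spin}=\sum_P\operatorname{sgn}(P)\,h_P\,\hat P ,
\tag{2}
$$

where $\hat P$ permutes the spins [16]. We define

$$
J_{k,k+1}=-2h_{(k,k+1)},\qquad \alpha_0=h_{(12)(34)} .
$$

On the computational states, $\hat P_{12}\hat P_{34}=\sigma_z\otimes\sigma_z$. Thus $\alpha_0$ is the capacitive coupling in the normalization of Ref. [8].

## III. Results

### A. Energy spectrum

The 16 states form one quintet of energy $E^{(2)}$, three triplets $E^{(1)}_j$ and two singlets $E^{(0)}_j$.

**Theorem 1.** *For large $a$,*

$$
H_{\rm spin}=\text{const}+\sum_{k=1}^3J_{k,k+1}\,\mathbf S_k\cdot\mathbf S_{k+1}+\alpha_0\hat P_{12}\hat P_{34}+O\big(e^{-(1-o(1))(2a^2+2b^2)}\big),
\tag{3}
$$

$$
E^{(2)}-\sum_{j=1}^3E^{(1)}_j+\sum_{j=1}^2E^{(0)}_j=4\alpha_0+O\big(e^{-(1-o(1))(4a^2+2b^2)}\big).
\tag{4}
$$

Four-spin terms are known to occur in four-dot systems [20]. The use of Eq. (4) is that every two-spin term cancels from it. Reference [8] observed that for nearby qubits the eigenstates no longer resemble $|SS\rangle$, $|ST\rangle$ and $|TS\rangle$, so that level differences lose their usual meaning. Equation (4) needs no such identification, and it determines $\alpha_0$ even when $J_{23}$ is much larger.

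### B. Exchange interaction

Let $\boldsymbol\zeta(\tau)$ be the centered stationary Gaussian process in the plane whose two independent components have covariance $e^{-|\tau-\tau'|}$. It describes the zero-point motion of the relative coordinate. Define

$$
w(v)=\mathbb E\exp\Big[-\lambda\int_{-\infty}^{\infty}\frac{d\tau}{|v\sinh\tau\,\mathbf e_x+\boldsymbol\zeta(\tau)|}\Big].
\tag{5}
$$

This function depends on $\lambda$ but not on the geometry or the detunings. It is the Coulomb suppression of two electrons that pass each other with velocity $v$ in imaginary time. Appendix B shows that $0<w\le1$ and

$$
w(v)\le Cv^{2U'}\ \text{ for each }0<U'<U,\qquad 1-w(v)\le C\,\frac{\ln v}{v}\ \text{ for }v\ge2 .
\tag{6}
$$

We also define

$$
t(d)=\frac{d\,e^{-d^2}}{\sqrt\pi},\qquad I(d,\varepsilon)=\int_{-\infty}^\infty e^{\varepsilon s}\,w\big(2d\,e^{-|s|/2}\big)\,ds,\qquad \mu(d,\varepsilon)=\partial_\varepsilon\ln I .
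\tag{7}
$$

Here $t$ is the usual one-electron tunnel coupling, and $s$ is the delay between the two tunneling events.

**Theorem 2.** *For each of the three bonds,*

$$
J_{k,k+1}=2\,t(d_k)^2\,I(d_k,\varepsilon_k)\,\big[1+O(a^{-\kappa})\big].
\tag{8}
$$

Changing variables from $s$ to $v$ and using Eq. (6) gives two explicit forms. At zero detuning, $\mu=0$ and

$$
J=\frac8\pi\,d^2e^{-2d^2}\big[\ln 2d+c_\lambda+O(d^{-\kappa})\big],\qquad c_\lambda=\int_0^1\frac{w}{v}\,dv-\int_1^\infty\frac{1-w}{v}\,dv .
\tag{9}
$$

The leading term does not depend on $\lambda$. At fixed $\varepsilon\ne0$,

$$
J\simeq\frac4\pi\,d^2e^{-2d^2}(2d)^{2|\varepsilon|}\int_0^\infty\frac{w(v)\,dv}{v^{1+2|\varepsilon|}},\qquad \mu=2\operatorname{sgn}(\varepsilon)\ln d+O(1).
\tag{10}
$$

The exchange thus grows exponentially with detuning, on the scale $\hbar\omega_0/[2\ln(d/a_B)]$. An exponential form is commonly fitted to experiments [13,21].

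For comparison, consider the formula of Ref. [8] for one double dot. Its hopping has magnitude $t[1+o(1)]$, its occupation-modulated hopping is $O(e^{-d^2})$, and its direct exchange is $O(e^{-2d^2})$. It therefore reduces to

$$
J^{\rm HM}\simeq\frac{4t^2U_0}{U_0^2-\varepsilon^2},\qquad U_0=\lambda\sqrt{\pi/2}\ \ge U .
$$

This is Eq. (8) with $w$ replaced by $e^{-U_0|s|}$, as if the electrons shared a dot throughout the delay. In fact, for $|s|\lesssim2\ln d$ they pass each other under the barrier and pay almost no charging energy. The ratio $J/J^{\rm HM}$ diverges as $\ln d$ at zero detuning and as $d^{2|\varepsilon|}$ otherwise. No $d$-independent correction of $U_0$ repairs this.

### C. Entangling operations and the gate crosstalk

Write $\mu_L=\mu(a,\varepsilon_L)$ and $\mu_R=\mu(a,\varepsilon_R)$, and define

$$
G(p)=2\int_0^1\frac{\cosh p-\cosh px}{1-x}\,dx>0\qquad(p>0).
$$

**Theorem 3.** *The capacitive coupling is*

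$$
\alpha_0=\frac{\lambda J_{12}J_{34}}{a}\Big\{\int_0^\infty e^{-2pR/a}\big[G(p)-\mu_L\sinh p\big]\big[G(p)+\mu_R\sinh p\big]dp+O(a^{-\kappa})\Big\}.
\tag{11}
$$

The term in $\mu_L\mu_R$ is the familiar dipole interaction [5,9,12]. It dominates when both detunings are fixed and nonzero, and then

$$
\alpha_0\simeq-\operatorname{sgn}(\varepsilon_L\varepsilon_R)\,\frac{\lambda a^2\ln^2a}{R(R^2-a^2)}\,J_{12}J_{34}.
\tag{12}
$$

This proves the product law in the present regime and gives its coefficient.

The function $G$ describes the extra charge that the singlet keeps under the barrier. At $\varepsilon_L=\varepsilon_R=0$ the dipoles are absent, but the coupling remains:

$$
\alpha_0\simeq\frac{\lambda}{a}\,\Gamma(R/a)\,J_{12}J_{34},\qquad \Gamma(z)=\int_0^\infty e^{-2pz}G(p)^2\,dp>0 .
\tag{13}
$$

Since $G\simeq3p^2/2$ at small $p$, we have $\Gamma(z)\simeq27/(16z^5)$ at large $z$, the law of two quadrupoles.

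**Corollary.** *For fixed levels $\epsilon_k$,*

$$
\ln\frac{J_{23}}{|\alpha_0|}=4a^2-2(R-a)^2+O(\ln a).
\tag{14}
$$

*Exchange coupling therefore dominates for fixed $R/a<1+\sqrt2$, and capacitive coupling for fixed $R/a>1+\sqrt2$. If all levels are equal, every solution of $J_{23}=\alpha_0$ satisfies*

$$
\frac Ra=1+\sqrt2-\frac{1}{4\sqrt2\,a^2}\ln\Big[\frac{4\lambda}{\pi}\,\Gamma(1+\sqrt2)\,a\ln a\Big]+o(a^{-2}).
\tag{15}
$$

The limit $1+\sqrt2\approx2.41$ has a simple origin. Capacitive coupling needs four crossings of a barrier with action $a^2$, and exchange needs two crossings of a barrier with action $b^2$. The numerical estimate $2.6$ of Ref. [8] is thus replaced, in the limit, by a value independent of interaction strength and detuning.

We next consider crosstalk. For a gate potential $u(\mathbf r)$, let $\|u\|_1=\sup(|u|+a|\nabla u|)$. On a bond of half-length $d$, measure $x$ from the midpoint, put $u_\pm=u(\pm d,0)$, and define

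$$
\nu[u]=\int_{-d}^d\frac{u(x,0)-u(d\operatorname{sgn}x,0)}{d-|x|}\,dx .
$$

**Theorem 4.** *(a) Any change of $\epsilon_3$ and $\epsilon_4$ within the allowed range changes $J_{12}$ by a relative amount at most $\exp[-(1-o(1))d_{\min}^2]$.*

*(b) If $gu$ is added to $V$, with $\|u\|_1\le1$, then on each bond*

$$
\partial_g\ln J\,\big|_{g=0}=\mu\,(u_--u_+)-2\nu[u]+O(a^{-\kappa}).
\tag{16}
$$

Part (a) bounds the quantum channel of crosstalk studied in Ref. [8]. The exponent in the bound starts to deteriorate at $R/a=2$, where that work saw the effect become appreciable.

Part (b) describes the crosstalk of a gate whose potential reaches the bond. Such crosstalk has been calibrated in experiments and modeled by dot displacements [22], and response kernels have been derived for model double dots [23]. Equation (16) gives the asymptotically exact kernel of Eq. (1). Compensating a gate at the dot centers removes only the first term. Canceling the crosstalk to this order also requires $\nu[u]=0$.

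## IV. Conclusions

We have found the exchange interactions, the capacitive coupling and the gate response of two S-T qubits directly from the continuum Hamiltonian. For well-separated dots, the exchange exceeds its Hund-Mulliken value by an unbounded factor. The capacitive coupling obeys the product law (11), and the two couplings cross at $R/a\to1+\sqrt2$.

These results are asymptotic, and the error constants have not been optimized. The GaAs parameters of Ref. [8] give $a\approx1.5a_B$, where we claim no numerical accuracy. Theorem 4(a) is an upper bound only. Charge transitions, orbital magnetic fields, valleys and spin-orbit coupling are not covered.

## Appendix A: Localization estimates

Besides Eq. (1) we use *cluster models*. Divide the dots into blocks, each a single dot or two neighbors. Electron $i$ sees the minimum of the $v_k$ in the block of dot $i$, and interacts only with its partner in that block. An isolated two-electron double dot is treated in the same way.

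Let $\mathcal G$ be the group of permutations preserving the blocks, with $\mathcal G=S_4$ for the full model. Let $\Pi_0$ project onto the $\chi_P$ with $P\in\mathcal G$. In every model,

$$
\|(H-E_0)\chi_P\|=O(a^{-\kappa}).
\tag{A1}
$$

### 1. Weights

A *weight* is a bounded real Lipschitz function $\rho$ of $\mathbf x=(x_1,\dots,x_4)$ that takes a constant value $\rho_P$ on the support of each $\chi_P$. We use two kinds.

**Coarse weights.** Put $q(x)=\min_k|x-X_k|$ and

$$
D(\mathbf x,\mathbf x')=\sum_i\Big|\int_{x_i}^{x_i'}q\,dx\Big|,\qquad S_P=D(\mathbf X_e,\mathbf X_P),
$$

where $\mathbf X_P$ is the center of $\chi_P$. Each crossing of bond $k$ contributes $d_k^2$ to $S_P$. Define $D_\ell=D+O(\ell^2)$ by setting $q$ to zero where $q\le\ell$. For fixed small $\vartheta>0$, the coarse weight centered at $P$ is $\min\{(1-\vartheta)D_\ell(\mathbf x,\mathbf X_P),a^3\}$.

**The sharp weight** is used in cluster models. For a block $\{k,k+1\}$, put $E_*=\frac12+\max(\epsilon_k,\epsilon_{k+1})+\delta$. Let $\varphi'=\sqrt{2[V(x,0)-E_*]}$ on $[X_k+\ell,X_{k+1}-\ell]$, and $\varphi'=0$ elsewhere. The weight is the sum of $\varphi(x_k)-\varphi(x_{k+1})$ over the two-dot blocks.

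Integrating $\sqrt{q^2-C}=q-C/2q+O(q^{-3})$ shows that exchanging the electrons of a block raises this weight by at least

$$
2d_k^2-(2+2|\varepsilon_k|+4\delta)\ln d_k-2\ell^2-C\ \ge\ -\ln K_k-C',\qquad K_k=t(d_k)^2\,d_k^{\,2|\varepsilon_k|+6\delta}.
\tag{A2}
$$

**Lemma 1.** *There is $\gamma>0$ such that, for large $a$, each of these weights, and also $\rho=0$, satisfies $H-E_0-\frac12|\nabla\rho|^2\ge2\gamma$ as a quadratic form on the range of $1-\Pi_0$.*

*Proof.* First, $n\ge1$ electrons in one parabola have energy at least $n+(n-1)U$. This follows from the Hall-Post decomposition [24]. For $n\ge2$ their Hamiltonian is the center-of-mass oscillator plus $\sum_{i<j}[(2/n)h^{\rm osc}_{ij}+\lambda/r_{ij}]$, where $h^{\rm osc}_{ij}$ is the oscillator in $(\mathbf r_i-\mathbf r_j)/\sqrt2$. Each bracket is at least $(2/n)(1+U)$.

For each electron choose a partition $j_0^2+\sum_kj_k^2=1$ in $x$, with $k$ running over the dots it sees. Take $j_k=1$ within $\ell/2$ of $X_k$ and $j_k=0$ beyond $\ell$. By the IMS localization formula [17], the product regions can be estimated separately, with error $O(\ell^{-2})$. There are three cases.

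1. Some electron is in region 0. For a coarse weight or $\rho=0$, its remaining potential is at least $\vartheta\ell^2/8-\bar\varepsilon$, which tends to infinity. The same holds in a one-dot block. For the sharp weight in a two-dot block, it is at least $E_*+y^2/2$. The block then exceeds its share of $E_0$ by at least $\delta$. By this and the next two cases, no block falls below its share.
2. All electrons are in dots, and $n\ge1$ dots are empty. Dropping interactions between dots leaves an energy of at least $E_0+n(U-\bar\varepsilon)$.
3. Each dot holds one electron. Dropping all interactions leaves at least $E_0+1$, minus the projector on the Gaussian product state. After localization that state is $\chi_P+o(1)$.

Together these give $H-E_0-\frac12|\nabla\rho|^2\ge\min(\delta,U-\bar\varepsilon)-\Pi_0-o(1)$. ∎

With Eq. (A1) and the min-max principle, this gives the count of 24 eigenvalues used in Sec. II.

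### 2. Matrix elements

Add a bounded, possibly complex, $\mathcal G$-symmetric potential $B$. Let $\Pi$ be the Riesz projector of $H+B-E_0$ for the circle $|z|=\gamma$, and put

$$
N_{PQ}=\langle\chi_P|\Pi|\chi_Q\rangle,\qquad M_{PQ}=\langle\chi_P|(H+B-E_0)\Pi|\chi_Q\rangle,\qquad h=E_0+N^{-1/2}MN^{-1/2}.
$$

These matrices depend only on the relative permutation, and $h_{Pe}$ is the $h_P$ of Sec. II.

**Lemma 2.** *There is $c_0>0$ such that the following holds for $\|B\|\le c_0$ and each weight above. The operator $A=e^\rho(H+B-E_0)e^{-\rho}$ has a uniformly bounded resolvent on $|z|=\gamma$. The matrices $N$ and $h$ are analytic in $B$. For $P\ne Q$ and $\beta\ge0$,*

$$
|N_{PQ}|+|M_{PQ}|+|h_{PQ}|\le Ce^{\rho_Q-\rho_P},\qquad \big|\langle\chi_P|e^{-\beta(H+B-E_0)}(1-\Pi)|\chi_Q\rangle\big|\le Ce^{\rho_Q-\rho_P}.
\tag{A3}
$$

*Proof.* The operator $A_0=e^\rho(H-E_0)e^{-\rho}$ has real part $H-E_0-\frac12|\nabla\rho|^2$. Since $\rho$ is constant on the supports, $A_0\chi_P=A_0^\dagger\chi_P=(H-E_0)\chi_P$. Hence $A$ differs from $A_1=(1-\Pi_0)A_0(1-\Pi_0)$ by an operator of norm at most $\|B\|+o(1)$.

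The operator $A_1$ vanishes on the range of $\Pi_0$ and has real part at least $2\gamma$ on the complement. A Neumann series gives the resolvent bound, analyticity, and

$$
\|e^\rho\Pi e^{-\rho}-\Pi_0\|\le C\|B\|+o(1).
$$

On the span of the $\chi_P$, $e^\rho$ is the diagonal matrix $e^{\rho_P}$. So $e^\rho Ne^{-\rho}$ is close to 1 and $e^\rho Me^{-\rho}$ is bounded. The binomial series for $N^{-1/2}$ gives the first estimate.

For the second, $e^{-A/\gamma}$ is close in norm to $e^{-A_1/\gamma}$, which is $\Pi_0$ plus an operator of norm at most $e^{-2}$. Cauchy's formula on the circle of radius $1/2$ bounds its $n$th power, off the low-energy subspace, by $C2^{-n}$. Fractional powers are bounded. ∎

With the coarse weight centered at $e$, and $\vartheta$ arbitrarily small, we obtain

$$
|h_P|\le e^{-(1-o(1))S_P}\qquad(P\ne e).
\tag{A4}
$$

### 3. Comparison with a cluster model

Choose $f(\mathbf r)=a^{-1}f_0(\mathbf r/a)$, with $f_0$ even, smooth, and bounded together with its derivatives, such that $f=1/|\mathbf r|$ for $|\mathbf r|\ge d_{\min}/2$. Let $W=\lambda\sum f(\mathbf r_i-\mathbf r_j)$, summed over pairs in different blocks. Then $\|W\|=O(1/a)$.

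**Lemma 3.** *Let $h$ belong to the full model with a symmetric perturbation $B$, $\|B\|\le c_0/2$. Let $h'$ belong to a cluster model with perturbation $B+W$. For $P$ in the group of the cluster model,*

$$
|h_P-h'_P|\le e^{-(1-o(1))(S_P+d_{\min}^2)}.
\tag{A5}
$$

*Proof.* The two potentials agree on the set $\Omega$ defined by two conditions. Each electron stays at least a unit distance on its own side of the midpoints between blocks. Electrons of different blocks have $|x_i-x_j|\ge d_{\min}/2$.

Take $\theta$ supported in $\Omega$, with bounded gradient, and equal to 1 at distance at least 1 from its complement. Wherever $\theta\ne1$,

$$
D(\mathbf X_e,\mathbf x)+D(\mathbf x,\mathbf X_P)\ge S_P+d_{\min}^2-O(a).
\tag{A6}
$$

Indeed, an electron that overshoots the dot centers of its block by $p$ adds at least $\min(p,d_{\min})^2$ to the left side. Either one overshoot is at least $d_{\min}-2$, or two smaller ones satisfy $p+p'\ge\frac32d_{\min}-2$. In the latter case $p^2+p'^2\ge\frac98d_{\min}^2-O(a)$.

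For $|z|=\gamma$, let $F$ be the full resolvent applied to $\chi_P$, and $F'$ the cluster resolvent applied to $\chi_e$. Green's identity gives

$$
\Big|\int\chi_eF-\int\chi_PF'\Big|=\frac12\Big|\int\nabla\theta\cdot(F\nabla F'-F'\nabla F)\Big| .
$$

Lemma 2 bounds $\|e^\rho F\|$ for the coarse weight centered at $P$. Since the potential minus $\frac12|\nabla\rho|^2$ is bounded below, the real part of the equation for $e^\rho F$ also bounds $\|\nabla(e^\rho F)\|$. Thus $\|e^\rho\nabla F\|\le Ca^{3/2}$. The same holds for $F'$ with the weight centered at $e$. By Eq. (A6) and contour integration, $N_P-N'_P$ and $M_P-M'_P$ obey the bound (A5).

Finally, expand $N^{-1/2}MN^{-1/2}$ in powers of $N-1$. The series converges in the norm $\sum_P|N_P|e^{(1-2\vartheta)S_P}$, which is submultiplicative by the triangle inequality for $D$. Each term of $h_P-h'_P$ either contains one of the differences just bounded or passes through some $\mathbf X_Q$ with $Q$ outside the cluster group. In the second case Eq. (A6) applies at $\mathbf X_Q$. Letting $\vartheta\to0$ proves the lemma. ∎

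## Appendix B: The isolated double dot

Take centers $(\mp d,0)$, detuning $\varepsilon=\epsilon_1-\epsilon_2$, and

$$
B=g\,[u(\mathbf r_1)+u(\mathbf r_2)-u_--u_+],\qquad\|u\|_1\le1 .
$$

We prove Eqs. (8) and (16) for its singlet-triplet splitting $J(g)=-2h_{(12)}$. Let $K$ denote the quantity in Eq. (A2).

### 1. Reduction to a finite time

Set $\beta=d^{1/10}$ and $Z(g)=\langle\chi_{(12)}|e^{-\beta(H+B-E_0)}|\chi_e\rangle$. The low-energy part of $Z$ is

$$
e^{-\beta(h_e-E_0)}\big[N_e\sinh(\beta J/2)+N_{(12)}\cosh(\beta J/2)\big].
$$

Fix a small disk of complex $g$. On it, Eq. (A1) also holds with $B$ included, so $N_e=1+O(d^{-\kappa})$.

To locate the two eigenvalues, cut the Gaussians off at radius $d/2$ instead of $\ell$. The symmetric and antisymmetric products are mapped by $H+B-E_0$ to vectors of norm $O(1/d)$, and their projections under $\Pi$ have norm bounded below. Since $\Pi$ has rank one in each symmetry sector, both eigenvalues are $E_0+O(1/d)$.

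Lemma 2 with the sharp weight now gives

$$
Z(g)=\tfrac12\beta J(g)\,n(g)+O(K),\qquad n(g)=1+O(d^{-\kappa}).
\tag{B1}
$$

Both $n$ and the remainder are analytic. By Cauchy's estimate, Eq. (B1) may be differentiated at $g=0$ with the same error bounds. Note that $K/\beta=t^2d^{2|\varepsilon|-0.04}$.

### 2. One tunneling electron

By the Feynman-Kac formula [25], a path from left to right has weight

$$
d\mathcal M=\tilde\phi_1(\mathbf r(0))\,\tilde\phi_2(\mathbf r(\beta))\,e^{-\int_0^\beta V}\,d\mathbf r(0)\,d\mathcal W,
$$

where $\mathcal W$ is Wiener measure. Define $\mathcal M'$ by replacing $e^{-\int V}$ with

$$
\frac{d}{\sqrt\pi}\int_0^\beta e^{-\mathcal A(\sigma)}d\sigma,\qquad \mathcal A(\sigma)=\int_0^\sigma v_1\,d\tau+\int_\sigma^\beta v_2\,d\tau .
$$

For fixed $\sigma$, and apart from the endpoint cutoffs, the measure with weight $e^{-\mathcal A(\sigma)}$ is Gaussian. Its mass is $e^{-d^2-\beta-\epsilon_1\sigma-\epsilon_2(\beta-\sigma)}$, since $\langle\phi_1|\phi_2\rangle=e^{-d^2}$. Completing the square shows that its paths are

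$$
\mathbf r(\tau)=\bar x(\tau-\sigma)\,\mathbf e_x+\boldsymbol\xi(\tau),\qquad \bar x(\tau)=d\operatorname{sgn}(\tau)\,(1-e^{-|\tau|}).
\tag{B2}
$$

Here $\boldsymbol\xi$ is the stationary oscillator process, with covariance $\frac12e^{-|\tau-\tau'|}$ per component.

**Lemma 4.** *Both measures have mass at most $e^{-d^2+C\beta}$. Outside a set of mass at most $e^{-d^2-c\beta^2}$ under each, $d\mathcal M'/d\mathcal M=1+O(d^{-1/4})$.*

*Proof.* Call a path *regular* if, for some $\sigma_0\in[1,\beta-1]$,

- (i) $|\mathbf r(\tau)-\bar x(\tau-\sigma_0)\mathbf e_x|\le d^{1/8}$ on $[0,\beta]$;
- (ii) $|x(\tau)-d(\tau-\sigma_0)|\le d^{-1/4}$ in the window $|\tau-\sigma_0|\le d^{-3/4}$.

The endpoint cutoffs and (i) already force $\sigma_0\in[1,\beta-1]$.

*The ratio on regular paths.* We have $\mathcal A'(\sigma)=2d\,x(\sigma)+\varepsilon$. In the window, therefore,

$$
\mathcal A(\sigma)-\mathcal A(\sigma_0)=d^2(\sigma-\sigma_0)^2+O\big(d^{3/4}|\sigma-\sigma_0|\big).
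$$

Outside the window, (i) shows that $\mathcal A$ keeps increasing away from $\sigma_0$. Hence

$$
\int_0^\beta e^{-\mathcal A}d\sigma=\frac{\sqrt\pi}{d}\,e^{-\mathcal A(\sigma_0)}\big[1+O(d^{-1/4})\big].
$$

The integrands of $\mathcal A(\sigma_0)$ and $\int V$ differ only for $|\tau-\sigma_0|\le2d^{-5/4}$, and there by $O(d^{3/4})$. So $\mathcal A(\sigma_0)-\int V=O(d^{-1/2})$, which gives the claimed ratio.

*Irregular paths under $\mathcal M'$.* Call the noise *good* if $|\boldsymbol\xi|\le\beta$ on $[0,\beta]$ and its increments over times up to $4d^{-3/4}$ are at most $\beta d^{-3/8}$. Gaussian maximal inequalities and a union bound show that this fails with probability at most $e^{-c\beta^2}$. For good noise, the path (B2) is regular with $\sigma_0=\sigma-\xi_x(\sigma)/d$. This uses $\bar x(\tau)=d\tau+O(d\tau^2)$ and $\beta d^{-3/8}\ll d^{-1/4}$. The total mass is at most $e^{-d^2+C\beta}$ by the formula above.

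*Irregular paths under $\mathcal M$.* Put $\mathcal S=xd-\frac12x|x|-\frac12y^2$. Then $\frac12|\nabla\mathcal S|^2=V+O(1)$ and $|\nabla^2\mathcal S|\le2$. Between the endpoint supports, $\mathcal S$ increases by $d^2+O(\ell^2)$. The formulas of Itô and Girsanov give

$$
d\mathcal M\le e^{-d^2+C\beta}\,d\mathbf r(0)\,d\mathcal Q ,
$$

where $\mathbf r(0)$ ranges over a disk of radius $\ell$, and $\mathcal Q$ is the law of the diffusion

$$
\dot x=d-|x|+\dot{\mathsf b}_x,\qquad \dot y=-y+\dot{\mathsf b}_y .
$$

This gives the mass bound. Except with probability $e^{-c\beta^2}$, the increments of the Brownian motion $\mathsf b$ are at most $\beta$ over times up to 1, and at most $\beta d^{-3/8}$ over times up to $d^{-3/4}$. On this event $y=O(\beta)$.

Let $\sigma_0$ be the first zero of $x$, and put $\Delta=x-\bar x(\cdot-\sigma_0)$. Before $\sigma_0$ the equation is linear, so

$$
\Delta(\tau)=-\int_\tau^{\sigma_0}e^{\tau-\tau'}d\mathsf b_x(\tau').
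$$

Integration by parts shows that this is $O(\beta)$ throughout and $O(\beta d^{-3/8})$ in the window.

After $\sigma_0$, the path $\bar x$ solves the noiseless equation, whose drift has Lipschitz constant 1. Gronwall's inequality gives $\Delta=O(\beta d^{-3/8})$ in the window. Later, as long as $x>0$, we have $\dot\Delta=-\Delta+\dot{\mathsf b}_x$ and hence $\Delta=O(\beta)$. Since $\bar x\ge\frac12d^{1/4}\gg\beta$ there, $x$ stays positive. The path is regular. ∎

### 3. The Coulomb factor

Apply Lemma 4 to both electrons, which tunnel in opposite directions at times $\sigma_1$ and $\sigma_2$. The Coulomb factor lies between 0 and 1, so the exceptional paths remain negligible. With $s=\sigma_2-\sigma_1$,

$$
Z(0)=\big[1+O(d^{-\kappa})\big]\,t^2\int_0^\beta\!\!\int_0^\beta e^{\varepsilon s}\,\mathbb E\big[\mathsf c\,e^{-\mathcal C}\big]\,d\sigma_1d\sigma_2+O\big(e^{-2d^2-c\beta^2}\big).
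\tag{B3}
$$

Here $\mathsf c\in[0,1]$ is the product of the endpoint cutoffs. Measuring time from $(\sigma_1+\sigma_2)/2$, the Coulomb action over the interval of length $\beta$ is

$$
\mathcal C=\lambda\int\frac{d\tau}{|Y(\tau)\mathbf e_x+\boldsymbol\zeta(\tau)|},\qquad Y(\tau)=\bar x(\tau+s/2)+\bar x(\tau-s/2),\qquad \boldsymbol\zeta=\boldsymbol\xi_1-\boldsymbol\xi_2 .
$$

For $|\tau|\le|s|/2$ we have exactly

$$
Y(\tau)=v\sinh\tau,\qquad v=2d\,e^{-|s|/2}.
$$

For larger $|\tau|$ we have $|Y|\ge d(1-e^{-|\tau|})$ and $|v\sinh\tau|\ge d\,e^{|\tau|-|s|/2}(1-e^{-|\tau|})$. In two dimensions,

$$
\mathbb E\,|Y\mathbf e_x+\boldsymbol\zeta|^{-1}\le\frac{C}{1+|Y|}.
$$

Integrating this bound over $|\tau|>|s|/2$ gives, uniformly in $s$,

$$
\big|\mathbb E\,e^{-\mathcal C}-w(v)\big|\le C\beta/d .
\tag{B4}
$$

The same bound gives the second estimate in Eq. (6). With Jensen's inequality it also shows that $w>0$, uniformly on $[1,2]$. Therefore $I\ge c\,d^{2|\varepsilon|}$.

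For small $v$, fix $U'<U$. Replace $\lambda/r$ by $\min(\lambda/r,L)$, with $L$ so large that the corresponding charging energy $U_L$ exceeds $U'$. This is possible because $U_L\uparrow U$ by monotone convergence. The truncated potential is Lipschitz, so there is $Y_0>0$ such that shifts by at most $Y_0$ change it by less than $U_L-U'$.

Keep only the times $|\tau|\le\ln(Y_0/v)$, during which $|Y|\le Y_0$. On this interval the Feynman-Kac formula for the unshifted potential gives

$$
\mathbb E\,e^{-\mathcal C},\ w(v)\ \le\ C\min(1,v^{2U'}).
\tag{B5}
$$

This proves the first estimate in Eq. (6).

### 4. Integration over the tunneling times

If both $\sigma_i$ lie in $[\ln d,\beta-\ln d]$, then $\mathbb E(1-\mathsf c)=O(d^{-\kappa})$. Interpolating between this estimate, Eq. (B4) and Eq. (B5), we find $U''>\bar\varepsilon$ such that

$$
\big|\mathbb E[\mathsf c\,e^{-\mathcal C}]-w(v)\big|\le Cd^{-\kappa}\min(1,v^{2U''}).
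$$

Moreover, for $n=0,1,2$,

$$
\int|s|^ne^{|\varepsilon s|}\min(1,v^{2U''})\,ds\le Cd^{2|\varepsilon|}(\ln d)^{n+1}.
\tag{B6}
$$

At fixed $s$, the remaining time variable ranges over a length $\beta-O(\ln d+|s|)$. Equations (B5) and (B6) control the boundary strips, and so

$$
Z(0)=\beta t^2I\,\big[1+O(d^{-\kappa})\big].
$$

Differentiating $Z$ inserts $-\int\partial_gB\,d\tau$, which is bounded by $4\beta$. For good noise, Eq. (B2) and $d\tau=d\bar x/(d-|\bar x|)$ show that the insertion equals

$$
(u_--u_+)\,s-2\nu[u]+O(\beta^2/d).
$$

The same estimates then give

$$
Z'(0)=\beta t^2I\,\big\{\mu\,(u_--u_+)-2\nu[u]+O(d^{-\kappa})\big\}.
$$

They also give $\mu=O(\ln d)$. Substituting into Eq. (B1) proves Eqs. (8) and (16) for the isolated double dot. In particular,

$$
K/J=O(d^{0.06}).
\tag{B7}
$$

## Appendix C: The four-dot system

**Proof of Theorem 1.** A transposition of neighbors acts as $2\mathbf S_k\cdot\mathbf S_{k+1}+\frac12$. Every permutation not displayed in Eq. (3) crosses the middle bond at least twice and an outer bond at least twice. Equations (2) and (A4) give Eq. (3).

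The traces of $\hat P$ over the multiplets of spin 2, 1 and 0, each multiplet counted once, are as follows.

| Class of $P$ | Spin 2 | Spin 1 | Spin 0 | Alternating sum |
|---|---|---|---|---|
| identity | 1 | 3 | 2 | 0 |
| transposition | 1 | 1 | 0 | 0 |
| 3-cycle | 1 | 0 | −1 | 0 |
| double transposition | 1 | −1 | 2 | 4 |
| 4-cycle | 1 | −1 | 0 | 2 |

Apart from $(12)(34)$, every member of the last two classes has $S_P\ge4a^2+2b^2$. Equation (4) follows. ∎

**Proof of Theorems 2 and 4.** Use the cluster model whose only two-dot block is $\{k,k+1\}$, with perturbation $g\sum_iu(\mathbf r_i)+g'W$. By Lemma 2, $h'_{(k,k+1)}$ is analytic and $O(K_k)$ for $|g|\le c$ and $|g'|\le ca$. Cauchy's estimate shows that its values at $g'=1$ and $g'=0$ differ by $O(K_k/a)$, and so do their $g$ derivatives.

At $g'=0$ the blocks decouple and Appendix B applies. By Eq. (B7) the relative error is $O(a^{-0.94})$. Lemma 3, with Cauchy's estimate in $g$, transfers the results to the full model. This proves Theorems 2 and 4(b).

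In the cluster model with blocks $\{1,2\},\{3\},\{4\}$, the levels $\epsilon_3$ and $\epsilon_4$ enter only as additive constants. Hence $h'_{(12)}$ does not depend on them, and Lemma 3 gives Theorem 4(a). ∎

**Proof of Theorem 3.** Use the blocks $\{1,2\},\{3,4\}$ with perturbation $g'W$. The group is Abelian, so

$$
\alpha'(g')\equiv h'_{(12)(34)}=\tfrac14\,(E_{SS}-E_{ST}-E_{TS}+E_{TT}).
$$

This vanishes at $g'=0$. By Lemma 2 it is analytic and $O(K_1K_3)$ for $|g'|\le ca$. Its Taylor remainder after first order is therefore $O(K_1K_3/a^2)$ at $g'=1$. First-order perturbation theory and Lemma 3 give

$$
\alpha_0=\frac\lambda4\iint\Delta n_L(\mathbf r)\,f(\mathbf r-\mathbf r')\,\Delta n_R(\mathbf r')\,d\mathbf r\,d\mathbf r'+O\big(J_{12}J_{34}\,a^{-1.88}\big).
\tag{C1}
$$

Here $\Delta n$ is the triplet density minus the singlet density of an isolated double dot. By the Hellmann-Feynman theorem and Appendix B,

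$$
\int\Delta n\,u=J\,\big\{\mu(u_--u_+)-2\nu[u]+O(a^{-\kappa}\|u\|_1)\big\}.
\tag{C2}
$$

The kernel $af$ has bounded mixed derivatives on the scale $a$. We may thus apply Eq. (C2) in each variable in turn. Factors $\mu=O(\ln a)$ in the error are absorbed by decreasing $\kappa$.

The leading functionals involve only the two bonds. Parametrize these as $-R+ax$ and $R+ax'$ with $x,x'\in[-1,1]$. There

$$
f=\frac1a\int_0^\infty e^{-2pR/a}\,e^{px}e^{-px'}\,dp .
$$

Since $\nu[e^{\pm px}]=-G(p)$, the left functional gives $2(G-\mu_L\sinh p)$ and the right gives $2(G+\mu_R\sinh p)$. Inserting these in Eq. (C1) proves Eq. (11). The integral converges because $G$ grows no faster than $Cpe^p$ and $R>a$. Equation (12) follows from

$$
\int_0^\infty e^{-2pR/a}\sinh^2p\,dp=\frac{a^3}{4R(R^2-a^2)} .\qquad∎
$$

**Proof of the Corollary.** For fixed levels, the bracket in Eq. (11) is asymptotic to a nonzero multiple of $(\ln a)^n$, where $n$ counts the nonzero values among $\varepsilon_L$ and $\varepsilon_R$. This follows from Eq. (10) and the positivity of $G$ and $\sinh p$. Theorem 2 then gives Eq. (14).

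At a crossover, Eq. (14) implies $b/a\to\sqrt2$. For equal levels, Eqs. (9) and (13) turn $J_{23}=\alpha_0$ into

$$
e^{4a^2-2b^2}=\frac{4\lambda}{\pi}\,\Gamma(1+\sqrt2)\,a\ln a\,[1+o(1)] .
$$

Solving for $R/a=1+b/a$ gives Eq. (15). ∎
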